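\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Qb{\overline{\mathbb{Q}}}
\def\fm{\mathfrak{m}}
\def\cP{\mathcal{P}}
\def\bK{\mathbf{K}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Mahler measure and the rules of calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillera and Rogers gave three algebraic pairs $(r,s)$ with $m(4/r)=s\,m(4r)$, where $m(k)$ is the Mahler measure of $k+x+x^{-1}+y+y^{-1}$. We prove that there is no fourth pair in the Kontsevich--Zagier algebra of formal periods. In the same algebra we determine all polynomial relations among the $m(k)$ with $k^2$ rational. This answers the formal version of a question of Lal\'in.
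\end{abstract}

\maketitle

\section{Introduction}

This paper determines which identities in a family of Mahler measures follow from the rules of calculus. The family is
\begin{equation*}
m(k):=\int_0^1\!\!\int_0^1\log\left|k+2\cos 2\pi\theta_1+2\cos2\pi\theta_2\right|d\theta_1\,d\theta_2 .
\end{equation*}
The conjectures of Deninger \cite{De}, Boyd \cite{Bo} and Rodriguez-Villegas \cite{RV} express $m(k)$, for $k^2\in\Z$, through $L$-values of elliptic curves. They predict that
\begin{equation}\label{three}
m(8)=4m(2),\qquad m(5)=6m(1),\qquad m(16)=11m(1).
\end{equation}
Lal\'in and Rogers proved the first of these formulas \cite{LR}, and Lal\'in proved the other two \cite{La}. Her paper ends by asking for a list of all such identities. The middle formula had been singled out by Kontsevich and Zagier \cite{KZ} as a test of their conjecture that every relation between periods follows from linearity, change of variables and Stokes' formula.

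Guillera and Rogers approached \eqref{three} through hypergeometric series \cite{GR}. For $0<r\le1$ one has \cite{KO}, \cite{RV}
\begin{equation}\label{series}
\begin{split}
m\left(\frac4r\right)&=\log\frac4r-\sum_{n=1}^\infty\binom{2n}{n}^2\frac{(r/4)^{2n}}{2n},\\
m(4r)&=4\sum_{n=0}^\infty\binom{2n}{n}^2\frac{(r/4)^{2n+1}}{2n+1},
\end{split}
\end{equation}
so the relation $m(4/r)=s\,m(4r)$ amounts to
\begin{equation}\label{log}
\log\frac4r=rs+\sum_{n=1}^\infty\frac{2(1+rs)n+1}{2n(2n+1)}\binom{2n}{n}^2\left(\frac r4\right)^{2n}.
\end{equation}
Their main theorem consists of the cases
\begin{equation}\label{pairs}
(r,s)=(1,1),\qquad \left(\tfrac12,4\right),\qquad\left(\tfrac14,11\right).
\end{equation}
They gave Wilf--Zeilberger proofs of the first and third, and Chen, Liu and Lu recently supplied one for the second \cite{CLL}. Guillera and Rogers found no other algebraic pair, and they left this scarcity unexplained. The closest independence results that we know concern elements of $K_2$, either in degenerating families of curves \cite{LJ} or on particular curves with complex multiplication \cite{TGW}.

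We prove that both lists are complete in the algebra of formal periods, where the only relations are those generated by the three rules. Theorem \ref{main1} says that \eqref{pairs} contains every algebraic pair, with no restriction on the degree of $r$ or $s$. Theorem \ref{main2} gives all polynomial relations, in any number of terms, among $\pi$ and the $m(k)$ with $k^2\in\Q$. For positive integers $k$, they are generated by \eqref{three}. These theorems about formal periods are unconditional. The same statements about real numbers would follow from the Kontsevich--Zagier conjecture, and we do not prove them.

In Section \ref{sec:formal} we state the results and reduce them to questions about extensions of motives. In Section \ref{sec:dilog} we show that the known identities hold formally. Section \ref{sec:obstr} gives two obstructions to further identities, one $p$-adic and one archimedean. The second forces $r$ to be rational. Section \ref{sec:isog} treats rational $k^2$, and we finish with a short account of what remains open.

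\section{An application of formal periods}\label{sec:formal}

We first recall the algebra $\cP$ of formal periods \cite[\S4.1]{KZ}, in the form developed in \cite[\S13.1]{HM}. It is generated by symbols $(X,Y,\omega,\gamma)$, where $Y\subset X$ are varieties over $\Q$, $\omega\in H^n_{\rm dR}(X,Y)$ and $\gamma\in H_n(X(\C),Y(\C);\Q)$. The relations are bilinearity, change of variables and Stokes' formula, and $2\pi i$ is inverted. The algebra contains $\Qb$, and it does not change if varieties over a number field $K\subset\C$ are used instead. Integration gives a homomorphism $\cP\to\C$, which the Kontsevich--Zagier conjecture asserts to be injective.

We need the following parts of Nori's theory \cite[Chapters 9, 10, 13]{HM}.
\begin{enumerate}
\item[(N1)] Motives over $K$ form a $\Q$-linear Tannakian category, with singular cohomology as fibre functor. It contains the objects $H^n(X,Y)$ and $\Q(n)$, pull-back maps and long exact sequences. It has exact realization functors to $\ell$-adic Galois representations and, for each embedding $K\to\C$, to mixed Hodge structures. A finite extension of $K$ replaces the Tannaka group by a subgroup of finite index.
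\item[(N2)] A motive $M$, a de Rham class $\omega$ of $M$ and a functional $\gamma$ on its singular cohomology define an element $[M,\omega,\gamma]\in\cP$, bilinearly and functorially. The elements coming from a Tannakian subcategory form the ring of functions on a torsor under its Tannaka group $G$. In particular, each $g\in G(\Q)$ gives an automorphism $[M,\omega,\gamma]\mapsto[M,\omega,\gamma\circ g]$ of this ring.
\end{enumerate}

To view $m(k)$ as a formal period we follow Deninger \cite{De}. Let $z=k^2\ne0$, and put $u=kx$, $v=ky$. The curve $k+x+x^{-1}+y+y^{-1}=0$ in $\T=\mathbb G_m^2$ becomes
\begin{equation*}
Z_z:\quad u+\frac zu+v+\frac zv+z=0,
\end{equation*}
which is defined over $\Q(z)$. The substitution $u,v=2z(zX\pm Y)/(X(X-4z))$ identifies $Z_z$ with $E_z\setminus\langle P_z\rangle$, where
\begin{equation*}
E_z:\ Y^2=X\left(X^2+z(z-8)X+16z^2\right),\qquad P_z=(4z,4z^2).
\end{equation*}
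The point $P_z$ has order $4$. The cubic is smooth unless $z=16$, when it has a node. We have
\begin{equation}\label{div}
\begin{split}
(u)&=(O)-(P_z)-(2P_z)+(3P_z),\\
(v)&=(O)+(P_z)-(2P_z)-(3P_z).
\end{split}
\end{equation}
The automorphism $\rho(u,v)=(v,z/u)$ preserves the equation of $Z_z$ and the form $\Omega=\frac{du}u\wedge\frac{dv}v$. It therefore acts on $E_z$ by a translation, and it permutes the four missing points cyclically. Hence $H^1(Z_z)^\rho=H^1(E_z)$, while $H^1(\T)^\rho=0$. For algebraic $z$, the motive $M_z:=H^2(\T,Z_z)^\rho$ is thus an extension
\begin{equation}\label{ext}
0\to H^1(E_z)\to M_z\to\Q(-2)\to0 .
\end{equation}
We write $\xi(z)$ for its class. The Hodge subspace $F^2M_z$ is spanned by $\Omega$.

Any extension of this shape has a \emph{regulator} in $H^1(E_z,\R)$: lift the generator $\Omega$ of $\Q(-2)$ to $F^2$, and take the imaginary part. This is additive and functorial. By Stokes' formula the regulator of $\xi(z)$ is the class of the $\rho$-invariant form
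\begin{equation*}
\eta=\log|x|\,d\arg y-\log|y|\,d\arg x,\qquad d\eta=\Im\,\Omega .
\end{equation*}

Now suppose that $z$ is real. Let $\gamma$ be the closure of the part of $Z_z(\C)$ where $|x|=1<|y|$, oriented by decreasing $\arg x$, and let $\iota$ be the involution $y\mapsto1/y$. Then $\delta_z:=\frac12(\gamma-\iota\gamma)$ is a cycle, complex conjugation of $(u,v)$ reverses it, and Jensen's formula gives
\begin{equation*}
\int_{\delta_z}\eta=2\pi\,m(k)>0 .
\end{equation*}
Conjugation acts trivially on $H^2(\T)$. So $\delta_z$, viewed as a functional on $H^1(E_z)$, has a unique anti-invariant extension $\Gamma_z$ to $M_z$. The period of $\Omega$ over $\Gamma_z$ is purely imaginary, and hence equals $2\pi i\,m(k)$. For real algebraic $z$ we define
\begin{equation*}
\fm(k):=(2\pi i)^{-1}[M_z,\Omega,\Gamma_z]\in\cP .
\end{equation*}
Its numerical value is $m(k)$.

\begin{theorem}\label{main1}
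Let $r$ and $s$ be algebraic numbers with $0<r\le1$. Then
\begin{equation*}
\fm(4/r)=s\,\fm(4r)
\end{equation*}
if and only if $(r,s)$ is one of the three pairs \eqref{pairs}. If $r\notin\{1,\frac12,\frac14\}$, then $\pi$, $\fm(4r)$ and $\fm(4/r)$ are algebraically independent over $\Qb$.
\end{theorem}

\begin{theorem}\label{main2}
Let $k$ run, up to sign, over all numbers with $k^2\in\Q^\times$. The ideal of polynomial relations over $\Qb$ among $\pi$ and the $\fm(k)$ is generated by
\begin{equation}\label{fe}
\begin{split}
2\,\fm\left(\frac{2(1+r)}{\sqrt r}\right)&=\fm\left(\frac4r\right)+\fm(4r),\\
2\,\fm\left(\frac{2i(1-r)}{\sqrt r}\right)&=\fm\left(\frac4r\right)-\fm(4r),
\end{split}
\end{equation}
for rational $r\in(0,1)$, together with
\begin{equation}\label{spor}
\fm(8)=4\,\fm(2),\qquad \fm(16)=11\,\fm(1),\qquad \fm(4i)=2\,\fm(2\sqrt2).
\end{equation}
In particular, $\pi$ and the $\fm(k)$, for all positive integers $k\ne5,8,16$, are algebraically independent over $\Qb$.
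\end{theorem}

As numerical identities, \eqref{fe} is due to Kurokawa--Ochiai and Lal\'in--Rogers \cite{KO}, \cite{LR}, and the last formula in \eqref{spor} is due to Rodriguez-Villegas \cite{RV}. The main point is that there are no others. We begin with a criterion. Its proof uses the familiar description of the unipotent radical attached to an extension of semisimple objects (compare \cite{Bt}).

\begin{theorem}\label{crit}
Let $z_j=k_j^2$, for $1\le j\le n$, be nonzero elements of a number field $K\subset\R$, and let $a_j\in\Q$.
\begin{enumerate}
\item[(i)] If the $\fm(k_j)$ are linearly independent over $\Q$, then they and $\pi$ are algebraically independent over $\Qb$.
\item[(ii)] If $\sum a_j\fm(k_j)=0$, then the terms from each $K$-isogeny class of curves $E_{z_j}$ have sum zero. Here $E_{16}$ forms a class by itself.
\item[(iii)] Let $\varphi_j:E\to E_{z_j}$ be isogenies of elliptic curves over $K$. Choose an anti-invariant cycle $\delta\ne0$ in $H_1(E,\Q)$, and define $c_j\in\Q^\times$ by $\varphi_{j*}\delta=c_j\delta_{z_j}$. Then
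\begin{equation*}
\sum a_jc_j\,\fm(k_j)=0\quad\Longleftrightarrow\quad\sum a_j\,\varphi_j^*\xi(z_j)=0 .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the fibre product of the $M_{z_j}$ over $\Q(-2)$. It is an extension of $\Q(-2)$ by $H=\bigoplus H^1(E_{z_j})$. Each summand of $H$ is simple, because its Hodge structure is. Let $G$ be the Tannaka group of $M\oplus\Q(1)$, and let $U$ be the kernel of its action on $H\oplus\Q(1)$. Then $G/U$ is reductive. The map $g\mapsto g-1$ identifies $U$ with a $G$-stable subspace of $\Hom(\Q(-2),H)$, so $U=\Hom(\Q(-2),N)$ for a submotive $N\subset H$. For any submotive $H'\subset H$, the extension $M/H'$ splits exactly when $U$ acts trivially on it, that is, when $N\subset H'$.

Regard each $\delta_{z_j}$ as a functional on $H$. By (N2), the element of $U$ given by $h\in N$ fixes $2\pi i$ and acts by
\begin{equation}\label{shift}
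\fm(k_j)\mapsto\fm(k_j)+2\pi i\,\delta_{z_j}(h).
\end{equation}
We claim that
\begin{equation}\label{kill}
\sum a_j\fm(k_j)=0\quad\Longleftrightarrow\quad\sum a_j\delta_{z_j}\text{ vanishes on }N .
\end{equation}
The forward implication follows from \eqref{shift}. Conversely, if the functional vanishes on $N$, then $\sum a_j\Gamma_{z_j}$ factors through $M/N\cong H/N\oplus\Q(-2)$. Since $F^2H=0$, the class $(\Omega,\dots,\Omega)$ lies in the second summand. Thus $\sum a_j\fm(k_j)$ is a rational multiple of $2\pi i$. Its value is real, so it is zero.

Under the hypothesis of (i), \eqref{kill} shows that $h\mapsto(\delta_{z_j}(h))_j$ maps $N$ onto $\Q^n$. A polynomial relation over $\Q$ among $2\pi i$ and the $\fm(k_j)$ is therefore preserved when we add $2\pi i$ to any one $\fm(k_j)$. Taking finite differences of a nonzero relation, we reach a nonzero polynomial vanishing at $2\pi i$, which is impossible. A relation over $\Qb$ would give one over $\Q$ by taking a norm.

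Part (ii) follows from \eqref{kill}, because $N$ is the direct sum of its isotypic components. Note that an isomorphism between the motives $H^1$ of two elliptic curves is a rational multiple of an isogeny, by the Hodge realization, and that this isogeny is defined over $K$, by the $\ell$-adic realization.

For (iii), put $\psi=\sum a_j\varphi_j^*:H\to H^1(E)$. By \eqref{kill}, the left side holds if and only if $\delta$ vanishes on $\psi(N)$. As $H^1(E)$ is simple, this means that $\psi(N)=0$, or that the push-out of $M$ along $\psi$ splits.
\end{proof}

\section{Relations from the elliptic dilogarithm}\label{sec:dilog}

In this section we prove that the known identities hold in $\cP$. For an elliptic curve $E$ over $\Qb$, let $\Ext(E)$ be the direct limit, over number fields of definition, of the $\Q$-vector spaces $\Ext^1(\Q(-2),H^1(E))$. The transition maps are injective, by the last assertion of (N1). We may therefore test the condition in Theorem \ref{crit}(iii) over any number field.

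We need a version of Bloch's elliptic dilogarithm with values in $\Ext(E)$. The formalism is that of \cite{Bl} and \cite{GL}, but for torsion points a direct construction is short. If $(f)=\sum m_a(a)$ and $(g)=\sum n_b(b)$, write $(f)\diamond(g)=\sum m_an_b(a-b)$.

\begin{theorem}\label{dilog}
There are odd functions $D:E_{\rm tors}\to\Ext(E)$, extended linearly to divisors, with the following properties.
\begin{enumerate}
\item[(i)] We have $\xi(z)=-8D(P_z)$ for algebraic $z\neq0,16$.
\item[(ii)] If $\varphi$ is an isogeny, then $\varphi^*D(a)=\deg\varphi\cdot\sum_{\varphi(b)=a}D(b)$.
\item[(iii)] If the zeros and poles of $f$ and $1-f$ are torsion points, then $D((f)\diamond(1-f))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
An elliptic curve with a point of order $4$ can be written as $Y^2=X(X^2+AX+B^2)$, with the point $(B,Bt)$, where $t^2=A+2B$. The map $(X,Y)\mapsto(\lambda^2X,\lambda^3Y)$ identifies this pair with $(E_z,P_z)$, where
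\begin{equation}\label{normal}
z=4t^2/B,\qquad\lambda=z/t .
\end{equation}

Let $S\subset E$ be a finite subgroup containing a point of order $4$, and put $V=E\setminus S$. This is an intersection of translates of some $Z_z$, so its coordinate ring is generated by units. Let $W$ be the lattice of units modulo constants. Then $W\otimes\Q$ is the space of divisors of degree zero on $S$. A basis of $W$ embeds $V$ as a closed subvariety of a torus $\T_V$, and $H^1(V)=H^1(E)\oplus H^1(\T_V)$. We obtain an extension
\begin{equation*}
0\to H^1(E)\to H^2(\T_V,V)\to{\textstyle\bigwedge^2}W\otimes\Q(-2)\to0,
\end{equation*}
or equivalently an alternating form $c:W\times W\to\Ext(E)$.

A morphism $\varphi:V'\to V$ between two such curves extends to the tori, so $c(\varphi^*f,\varphi^*g)=\varphi^*c(f,g)$. In particular $c$ is compatible with enlarging $S$, and is invariant under translation by $S$. Extend it to $\Q[S]$ by the invariant projection onto degree zero. An invariant alternating form on $\Q[S]$ sends $((a),(b))$ to $D(a-b)$ for an odd function $D$. Hence
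\begin{equation*}
c(f,g)=D((f)\diamond(g)).
\end{equation*}
This formula determines $D(a-b)-D(a)+D(b)$ for all $a,b\in S$. Two odd functions satisfying it differ by a homomorphism from $S$ to a $\Q$-vector space, so they agree. Thus $D$ does not depend on $S$.

The map $(u,v):(\T_V,V)\to(\T,Z_z)$ shows that $c(u,v)=\xi(z)$, and \eqref{div} gives $(u)\diamond(v)=4(-P_z)-4(P_z)$. This proves (i). Part (ii) follows from the uniqueness of $D$ and the identity $(\varphi^*f)\diamond(\varphi^*g)=\deg\varphi\cdot\varphi^*((f)\diamond(g))$. For (iii), let $L\subset\T$ be the line $u+v=1$. Then $H^2(\T,L)\cong\Q(-2)$, so the map $(f,1-f):(\T_V,V)\to(\T,L)$ splits the extension $c(f,1-f)$.
\end{proof}

We record the usual formulas for a $2$-isogeny. The quotient of the curve $Y^2=(X-e_1)(X-e_2)(X-e_3)$ by $(e_1,0)$ is
\begin{equation}\label{quot}
Y^2=X\left(X^2+2(e_2+e_3-2e_1)X+(e_2-e_3)^2\right).
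\end{equation}
The isogeny preserves $dX/Y$ up to sign, and $(0,0)$ generates the kernel of its dual. The cubic in \eqref{quot} splits if and only if $(e_2-e_1)(e_3-e_1)$ is a square. The halves of $(e_2,0)$ map to the two halves of $(0,0)$ with $X=e_2-e_3$. For these points \eqref{normal} reads
\begin{equation}\label{param}
t^2=4(e_2-e_1),\qquad z=16\,\frac{e_2-e_1}{e_2-e_3}.
\end{equation}
For the other two halves of $(0,0)$, exchange $e_2$ and $e_3$.

Now let $r\ne0,\pm1$, and consider
\begin{equation*}
C_r:\ Y^2=X(X+1)(X+r^2),\qquad P=(r,r+r^2),\quad Q=(-r,r-r^2).
\end{equation*}
Put $T_0=(0,0)$, $T_1=(-1,0)$ and $T_2=(-r^2,0)$. Then $2P=2Q=T_0$, $P+T_1=-Q$ and $P+T_2=Q$. Formula \eqref{param} gives isogenies
\begin{equation*}
\varphi_1:C_r\to E_{16/r^2},\qquad\varphi_2:C_r\to E_{16r^2}
\end{equation*}
over $\Q(r)$, with kernels $\langle T_1\rangle$ and $\langle T_2\rangle$, and with $t=2$ and $t=2r$. We choose their signs so that $P$ maps to the marked point. Let $z_\pm=\pm4(1\pm r)^2/r$. By \eqref{normal} there are also isomorphisms $\psi_\pm:C_r\to E_{z_\pm}$ over $\Q(r)$, with $\psi_+(P)=P_{z_+}$ and $\psi_-(Q)=P_{z_-}$.

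\begin{theorem}\label{exist}
The identities \eqref{spor} hold in $\cP$, and so does \eqref{fe} for every algebraic $r\in(0,1)$.
\end{theorem}

\begin{proof}
Theorem \ref{dilog} gives
\begin{equation}\label{PQ}
\begin{split}
\varphi_1^*\xi(16/r^2)&=-16\left(D(P)-D(Q)\right),\\
\varphi_2^*\xi(16r^2)&=-16\left(D(P)+D(Q)\right),
\end{split}
\end{equation}
and therefore
\begin{equation}\label{landen}
4\psi_\pm^*\xi(z_\pm)=\varphi_2^*\xi(16r^2)\pm\varphi_1^*\xi(16/r^2).
\end{equation}
By Theorem \ref{crit}(iii), $\fm(\sqrt{z_\pm})$ is a rational combination of $\fm(4/r)$ and $\fm(4r)$. The coefficients do not depend on $r$, because the cycles which define them vary continuously for $0<r<1$. Since \eqref{fe} holds numerically and $m(4/r)/m(4r)$ is not constant, they are the coefficients in \eqref{fe}.

For \eqref{spor} it is enough to prove that each pair is linearly dependent over $\Q$, as the numerical ratios are known. We use the same parallel lines as Lal\'in \cite{La}. On $C_r$ put
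\begin{equation*}
\Delta(R)=D(T_0-R)+2D(-Q-R)+3D(R).
\end{equation*}
If $(f)=(T_0)+2(-Q)-3(O)$, then Theorem \ref{dilog}(iii) says that $\Delta$ vanishes on the divisor of $1-f$, provided that it consists of torsion points. Since $D$ is odd,
\begin{equation*}
\Delta(P)=4D(P),\quad\Delta(Q)=4D(Q),\quad\Delta(T_1)=2D(P),\quad\Delta(O)=-2D(Q).
\end{equation*}

When $r=\frac12$, rescale $C_r$ to $Y^2=X(X+1)(X+4)$, so that $P=(2,6)$ and $Q=(-2,2)$. The function $f=(Y-X)/4$ has the required divisor, and $(1-f)=(P)+(Q)+(T_1)-3(O)$. Hence $6D(P)+10D(Q)=0$.

When $r=\frac14$, rescale to $Y^2=X(X+1)(X+16)$, so that $P=(4,20)$ and $Q=(-4,12)$. Take $f=(Y-3X)/8$. Then $(1-f)=(P)+(R)+(R')-3(O)$, where $R$ and $R'$ have $X=-6\pm2\sqrt5$. The product of these abscissas is $16$, so $R'=\pm R+T_0$. As $R+R'=-P$, we get $R'=R+T_0$ and $2R=P$. Thus $T_0-R=-R'$ and $-Q-R=R+T_1$, and likewise with $R$ and $R'$ exchanged. Applying Theorem \ref{dilog}(ii) to multiplication by $2$, we find
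\begin{equation*}
\Delta(R)+\Delta(R')=2\sum_{2b=P}D(b)=D(P).
\end{equation*}
Hence $5D(P)+6D(Q)=0$. In both cases the classes \eqref{PQ} are proportional, and Theorem \ref{crit}(iii) applies.

Finally, take $r=i$ in \eqref{landen}. We obtain $4\xi(8)=\alpha^*\xi(-16)$, where $\alpha=(\varphi_1+\varphi_2)\psi_+^{-1}$ is defined over $\Q(i)$. The regulators of $\xi(8)$ and $\xi(-16)$ are nonzero and anti-invariant under complex conjugation. So $\alpha\ne0$, and $(\alpha-\bar\alpha)^*$ kills a nonzero cohomology class. Therefore $\alpha=\bar\alpha$ is an isogeny over $\Q$, and Theorem \ref{crit}(iii) applies again.
\end{proof}

\section{Obstructions to further identities}\label{sec:obstr}

Our first obstruction is a form of the boundary map on $K_2$ at a prime of bad reduction. Its role was discovered by Bloch and Grayson \cite{BG}; see also \cite{SS} and \cite{RV}. We must check that it depends only on the extension class.

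\begin{theorem}\label{local}
Let $\nu$ be a $p$-adic valuation of $\Qb$. Suppose that $\varphi_j:E\to E_{z_j}$, for $1\le j\le n$, are isogenies of elliptic curves over $\Qb$, and that $\sum a_j\varphi_j^*\xi(z_j)=0$ with $a_j\in\Q^\times$. Assume that $\nu(z_1)<0$.
\begin{enumerate}
\item[(i)] We have $\nu(z_j)<0$ for some $j>1$.
\item[(ii)] If $n=2$, $\deg\varphi_1=1$ and $\deg\varphi_2=3$, then $|a_1\nu(z_1)|=d\,|a_2\nu(z_2)|$ with $d\in\{1,3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the completion at $\nu$ of a number field over which the relation, the numbers $k_j=\sqrt{z_j}$, the isogenies and the points of their kernels are defined. Scale $\nu$ so that $\nu(F^\times)=\Z$, and fix a prime $\ell\ne p$. All Galois cohomology groups of $\Q_\ell(2)$ over $F$ vanish. For an affine open subset $V$ of an elliptic curve over $F$, the Hochschild--Serre spectral sequence therefore gives a functorial isomorphism
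\begin{equation*}
H^2(V,\Q_\ell(2))\cong H^1\left(F,H^1(V_{\bar F},\Q_\ell(2))\right).
\end{equation*}
For the same reason, the $\rho$-invariant part of the long exact sequence of the pair $(\T,Z_z)$ over $F$ is the Galois cohomology sequence of \eqref{ext}, twisted by $\Q_\ell(2)$. The cup product $(x)\cup(y)$ of Kummer classes on $\T$ is $\rho$-invariant, and it maps to the generator of $H^2(\T_{\bar F},\Q_\ell(2))$. Its restriction to $Z_z$ is thus the $\ell$-adic class of $\xi(z)$, up to a universal sign.

Write $x_j=\varphi_j^*x$ and $y_j=\varphi_j^*y$. It follows that $\sum a_j(x_j)\cup(y_j)=0$ on an affine open subset of $E$. After multiplying the $a_j$ by a common integer, this holds with coefficients in $\Z_\ell(2)$, and so in $H^2(F(E),\mu_{\ell^e}^{\otimes2})$ for every $e$.

Order $\Q^2$ lexicographically, and let $w$ be an extension to $F(E)$ of the valuation
\begin{equation*}
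\sum b_hx_1^h\longmapsto\min_h\,(\nu(b_h),h)
\end{equation*}
of $F(x_1)$. Its value group is a lattice $\Lambda\subset\Q^2$, so $w$ is a composite of two discrete valuations. The residue of a cup product is given by the tame symbol \cite[\S7.5]{GS}. The two successive residue maps therefore send $(f)\cup(g)$ to the determinant of $w(f)$ and $w(g)$ in a basis of $\Lambda$, modulo $\ell^e$. We conclude that
\begin{equation}\label{det}
\sum a_j\det\left(w(x_j),w(y_j)\right)=0 .
\end{equation}

Suppose that the $j$th determinant is nonzero. Then $w(x_j)\ne\pm w(y_j)$, and by symmetry we may assume that $w(y_j)<\min(w(x_j),-w(x_j))$. The equation $k_j+x_j+x_j^{-1}+y_j+y_j^{-1}=0$ forces $w(y_j)=(\nu(k_j),0)$, and so $\nu(k_j)<0$. The conjugates $y_j$ and $y_j^{-1}$ over $F(x_j)$ have different values, so the valuation splits in this quadratic extension. Hence the value group $\Lambda_j$ of $F(x_j,y_j)$ equals that of $F(x_j)$, which has the basis $(1,0)$, $w(x_j)$. This gives
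\begin{equation*}
\left|\det\left(w(x_j),w(y_j)\right)\right|=|\nu(k_j)|\operatorname{covol}\Lambda_j .
\end{equation*}
The first determinant is nonzero, since $w(x_1)=(0,1)$ and $w(y_1)=\pm(\nu(k_1),0)$. Thus \eqref{det} proves (i). In case (ii), $F(E)$ is a Galois cubic extension of $F(x_2,y_2)$, so $d=[\Lambda_1:\Lambda_2]$ divides $3$.
\end{proof}

Theorem \ref{local} says nothing about $\fm(4r)$ and $\fm(4/r)$ when $r$ is, for instance, an algebraic unit. Our second obstruction comes from the regulators at all the conjugates of $r$. For complex $r\ne0,\pm1$, let $\eta_1(r),\eta_2(r)\in H^1(C_r,\R)$ be the pull-backs of $\eta$ by the isogenies $\varphi_1,\varphi_2$ of Section \ref{sec:dilog}.

\begin{theorem}\label{arch}
If $r$ is not real, then $\eta_1(r)$ and $\eta_2(r)$ are linearly independent over $\R$. If $r$ is real, then they are nonzero and $\eta_1(r)=\sigma(r)\eta_2(r)$, where $\sigma$ is an injective function on $\R\setminus\{0,\pm1\}$.
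\end{theorem}

\begin{proof}
Regard $z=(x+x^{-1}+y+y^{-1})^2$ as a function of $x$ and $y$. From $xy=-4z/X$ and $x/y=(zX+Y)/(zX-Y)$ we compute
\begin{equation*}
\frac{dx}x\wedge\frac{dy}y=\frac{dX}{2Y}\wedge dz .
\end{equation*}
The imaginary part of this form is $d\eta$. Let $\gamma$ be a continuously varying cycle on $C_r$, and let $\omega_\gamma$ be the period of $dX/2Y$ over it. Stokes' formula and \eqref{normal} show that the period of $\eta_j$ has differential $\pm\Im(t\,\omega_\gamma\,dz/z)$, where $(t,z)=(2,16/r^2)$ or $(2r,16r^2)$. So, with fixed signs,
\begin{equation}\label{deriv}
d\int_\gamma\eta_1=\pm4\,\Im\left(\omega_\gamma\frac{dr}r\right),\qquad
d\int_\gamma\eta_2=\pm4\,\Im\left(\omega_\gamma\,dr\right).
\end{equation}
We have $C_{-r}=C_r$, and changing the sign of $r$ replaces $P$ by $-Q$. This leaves $\varphi_1$ unchanged and negates $\varphi_2$. Hence $\eta_1$ is even and $\eta_2$ is odd.

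Next we find the constants of integration. For $0<|r|<1$, define $J(r)\in H^1(C_r,\R)$ by integrating the second formula in \eqref{deriv} along the radius from $0$ to $r$. The periods $\omega_\gamma$ are $O(\log(1/|r|))$ near $0$. So the integral converges, small arcs around $0$ contribute nothing in the limit, and $\eta_2-J$ is locally constant. It is also odd. But the monodromy from $r$ to $-r$ is that of the Legendre family around $r^2=0$, which is unipotent and has no eigenvalue $-1$. Therefore $\eta_2=J$. This shows that all periods of $\eta$ on $E_z$ tend to zero as $z\to0$ along a ray. Consequently the periods of $\eta_1$ tend to zero as $r\to\infty$ along a ray.

By the symmetries $r\mapsto-r$ and $r\mapsto\bar r$, it is enough to prove the first assertion when $\theta=\arg r\in(0,\pi/2]$. A basis for the periods $\omega_\gamma$ is $2i\bK$, $2\bK'$, where
\begin{equation*}
\bK=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-r^2\sin^2\phi}},\qquad
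\bK'=\int_0^{\pi/2}\frac{d\phi}{\sqrt{\cos^2\phi+r^2\sin^2\phi}} .
\end{equation*}
On the boundary of the first quadrant we take limits from its interior. Up to factors $\pm8$, the period vectors of $\eta_1$ and $\eta_2$ are
\begin{equation}\label{vectors}
\left(\Re\int_r^\infty\bK\,\frac{dr}r,\ \Im\int_r^\infty\bK'\,\frac{dr}r\right),\qquad
\left(\Re\int_0^r\bK\,dr,\ \Im\int_0^r\bK'\,dr\right),
\end{equation}
with all integrals along the ray of argument $\theta$. The argument of the integrand of $\bK$ lies in $[0,\pi/2-\theta]$. The argument of the integrand of $\bK'$ lies in $[-\theta,0]$, and is not constant. Hence
\begin{equation*}
\Re\,\bK>0,\qquad\Im\,\bK'<0,\qquad\Re(e^{i\theta}\bK)\ge0,\qquad\Im(e^{i\theta}\bK')>0 .
\end{equation*}
The four entries in \eqref{vectors} have these same signs, so the determinant of the two vectors is positive.

Now let $\theta\to0$. We may pass to the limit in \eqref{vectors}, since the singularity of $\bK$ at $1$ is logarithmic. The second entries vanish, and for $r>0$ we get, with a fixed sign,
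\begin{equation*}
\pm\sigma(r)=\int_r^\infty\Re\,\bK\,\frac{dr}r\bigg/\int_0^r\Re\,\bK\,dr .
\end{equation*}
As $\Re\,\bK>0$, the right side is positive and strictly decreasing. Since $\sigma$ is odd, it is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The case $r=1$ is trivial, and the cases $r=\frac12,\frac14$ follow from Theorem \ref{exist}. In each case $s$ is determined by the numerical values.

Let $0<r<1$ be algebraic, and suppose that $\pi$, $\fm(4r)$ and $\fm(4/r)$ are algebraically dependent. Neither Mahler measure is zero, so Theorem \ref{crit} gives a relation
\begin{equation*}
\varphi_1^*\xi(16/r^2)=a\,\varphi_2^*\xi(16r^2),\qquad a\in\Q^\times,
\end{equation*}
over $\Q(r)$. Taking regulators at each embedding of this field, we find that $\eta_1(r')=a\,\eta_2(r')$ for every conjugate $r'$ of $r$. By Theorem \ref{arch}, $r'$ is real and $\sigma(r')=a=\sigma(r)$, so $r'=r$. Thus $r$ is rational.

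The numbers $16r^2$ and $16/r^2$ cannot both have negative valuation at the same prime. By Theorem \ref{local}(i), neither has negative valuation at any prime. So $4r$ and $4/r$ are integers, and $r=\frac12$ or $\frac14$.
\end{proof}

\section{Connections with rational isogenies}\label{sec:isog}

To prove Theorem \ref{main2} we must examine every $\Q$-isogeny class containing a curve $E_z$. We use one consequence of the classification of Chiloyan and Lozano-Robledo \cite[Theorem 1.3 and Tables 1--4]{CL}, which rests on work of Mazur and Kenku. Suppose that a class contains a curve with a rational point of order $4$, and has an isogeny of odd prime degree. Then exactly two of its curves have rational points of order $4$, their torsion groups are cyclic, and they are $3$-isogenous. We treat this case first.

\begin{theorem}\label{cubic}
Let $z_1=k_1^2$ and $z_2=k_2^2$ be distinct elements of $\Q\setminus\{0,16\}$. Suppose that $\varphi:E_{z_1}\to E_{z_2}$ is a $\Q$-isogeny of degree $3$ with $\varphi(P_{z_1})=\pm P_{z_2}$. Then $\fm(k_1)$ and $\fm(k_2)$ are linearly independent over $\Q$.
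\end{theorem}

\begin{proof}
By \eqref{param}, $16/z$ is a Legendre parameter of $E_z/\langle2P_z\rangle$. So $16/z_1$ and $16/z_2$ satisfy the modular equation of degree $3$. Its classical parametrization is $p^3(2+p)/(1+2p)$, $p(2+p)^3/(1+2p)^3$ \cite[Chapter 19, Entry 5]{Be}. Here $p$ is a coordinate over $\Q$ on the underlying modular curve, so a rational isogeny gives a rational $p$. Putting $p=2/(h-1)$, we obtain $h\in\Q\setminus\{0,\pm1,\pm3\}$ with
\begin{align*}
z_1&=\frac{(h-1)^3(h+3)}{h}=16+\frac{(h+1)^3(h-3)}{h},\\
z_2&=\frac{(h-1)(h+3)^3}{h^3}=16+\frac{(h+1)(h-3)^3}{h^3}.
\end{align*}
In particular $z_1$ and $z_2$ lie in the same component of $\R\setminus\{0,16\}$.

We may assume that $|z_1|<|z_2|$. The function $m(k)$ increases strictly with $|k|$ on the real axis, by \eqref{series}, and on the imaginary axis, by Jensen's formula. Hence $m(k_1)<m(k_2)$.

If $z<0$ or $z>16$, then $\delta_z$ is homologous on $E_z$ to a simple closed curve, so it generates the anti-invariant part of $H_1(E_z,\Z)$. If $0<z<16$, the same is true of $2\delta_z$. Using the dual isogeny, we see that $\varphi_*\delta_{z_1}=c\,\delta_{z_2}$ with $|c|\in\{1,3\}$. Suppose that the theorem is false. Then Theorems \ref{crit}(iii) and \ref{local}(ii) give
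\begin{equation}\label{ratio}
\frac{m(k_2)}{m(k_1)}=\frac d{|c|}\cdot\frac{\nu(z_2)}{\nu(z_1)},\qquad\frac d{|c|}\in\left\{\tfrac13,1,3\right\},
\end{equation}
whenever $\nu(z_1)<0$.

If $\nu(h)<0$, then $\nu(z_1)=3\nu(h)$ and $\nu(z_2)=\nu(h)$. This makes the ratio \eqref{ratio} at most $1$, which is false. So $h$ is an integer. The inequality $|z_1|<|z_2|$ reads $|h(h-1)|<|h+3|$, and leaves only $h=2$. Then $z_1=5/2$ and $z_2=125/8$. At the prime $2$, \eqref{ratio} shows that $m(k_2)/m(k_1)$ is $3$ or $9$. However, by \eqref{series} the quotient $m(k)/k$ increases from $1/4$ to $m(4)/4$ on $(0,4]$. The value $m(4)=1.166\ldots$ is $4/\pi$ times Catalan's constant. Since $k_2/k_1=5/2$, we get $m(k_2)/m(k_1)<\frac52m(4)<3$, a contradiction.
\end{proof}

Call $z\in\Q\setminus\{0,16\}$ a \emph{leaf} if $z(z-16)$ is not a square. This means that $2P_z$ is the only rational point of order $2$ on $E_z$. In that case $\pm P_z$ are the only rational points of order $4$, so $E_z$ determines $z$.

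\begin{theorem}\label{leaves}
Let $z\ne z'$ be leaves, and suppose that there is a cyclic $\Q$-isogeny $E_z\to E_{z'}$ of degree $2^n$.
\begin{enumerate}
\item[(i)] The denominators of $z$ and $z'$ are coprime.
\item[(ii)] If $z$ and $z'$ are integers, then $\{z,z'\}$ is $\{1,256\}$, $\{4,64\}$ or $\{8,-16\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Factor the isogeny into steps $E_z=A_0\to A_1\to\dots\to A_n=E_{z'}$ of degree $2$. The curve $A_1=E_z/\langle2P_z\rangle$ has full rational $2$-torsion, so $n\ge2$. Each of $A_1,\dots,A_{n-1}$ has full rational $2$-torsion, and its two neighbours are its quotients by two different points of order $2$.

We have
\begin{equation*}
j(A_0)=\frac{(z^2-16z+16)^3}{z(z-16)},\qquad j(A_1)=\frac{(z^2-16z+256)^3}{z^2(z-16)^2}.
\end{equation*}
If $\nu(z)<0$, these have valuations $4\nu(z)$ and $2\nu(z)$. So $A_0$ becomes a Tate curve over a local field, and $2P_z$ does not lie in its subgroup $\mu_2$, because division by $\mu_2$ doubles $\nu(j)$. The kernel of $A_0\to A_n$ then meets the roots of unity trivially, and $\nu(j(A_n))=2^{-n}\nu(j(A_0))$. If also $\nu(z')<0$, the same holds with $A_0$ and $A_n$ exchanged, which is absurd. This proves (i).

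For (ii) we apply \eqref{param} at both ends of the chain. It shows that the quotient by $(e_1,0)$ can be an end only if $e_2-e_1$ or $e_3-e_1$ is a square.

Suppose that $n=2$, and that the ends are the quotients of $A_1$ by $(e_1,0)$ and $(e_2,0)$. The numbers $e_2-e_1$ and $e_1-e_2$ are not both squares. If $e_3-e_1$ and $e_3-e_2$ are the two squares, then $z$ is a square and $zz'=256$. This gives $\{1,256\}$ or $\{4,64\}$. Otherwise, by symmetry and scaling, $e_2-e_1=a^2$ and $e_3-e_2=b^2$ with coprime positive integers $a,b$. The two parameters are then $-16a^2/b^2$ and $16b^2/(a^2+b^2)$. Thus $a^2+b^2$ divides $16$, so $a=b=1$, and we get $\{-16,8\}$.

Suppose that $n\ge3$. By \eqref{quot} we can write
\begin{align*}
A_1&:\ Y^2=X(X+da^2)(X+db^2),\\
A_2&:\ Y^2=X\left(X-d(a+b)^2\right)\left(X-d(a-b)^2\right),
\end{align*}
where $d\in\Q^\times$, the integers $a,b>0$ are distinct and coprime, and $A_0$ is the quotient of $A_1$ by $(-da^2,0)$. Either $d$ is a square, or $d(a^2-b^2)$ is a square and $z=16(b^2-a^2)/b^2$. We use Fermat's theorems that neither the area of a rational right triangle, nor the product of two of its sides, is a square.

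If $n=3$, then either $-d$ is a square, or $\pm dab$ is a square and $z'=\pm64ab/(a\pm b)^2$. There are three combinations to exclude. If $d$ is a square, then $a$ and $b$ are squares, and $z'=64ab/(a+b)^2$ is not an integer, since $a+b$ does not divide $8$. If $d(a^2-b^2)$ and $-d$ are squares, then $b$ is the hypotenuse of a primitive right triangle, so $b>1$ is odd and $z$ is not an integer. In the remaining case $ab|a^2-b^2|$ is a square, but this is the area of a right triangle.

If $n\ge4$, then $A_3$ has full rational $2$-torsion. Hence $ab$ is a square, and $A_3$ is the quotient of $A_2$ by $(d(a+b)^2,0)$. The numbers $\alpha=|a-b|$, $\beta=2\sqrt{ab}$ and $\kappa=a+b$ are the sides of a right triangle. After a translation, $A_2$ is $Y^2=X(X+d\kappa^2)(X+d\beta^2)$ and $A_3$ is its quotient by $(0,0)$. Since $\beta\kappa$ is not a square, $A_4$ does not have full rational $2$-torsion, and so $n=4$. As before, one of $-d$, $\pm d\beta\kappa$ is a square. So is one of $d$, $\pm d\alpha\kappa$. Multiplying, we find that one of $-1$, $\pm\beta\kappa$, $\pm\alpha\kappa$, $\pm\alpha\beta$ is a square, which is impossible.
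\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The listed relations hold by Theorem \ref{exist}. By Theorem \ref{crit}(i), it remains to show that they span all $\Q$-linear relations.

If $z\ne0,16$ is not a leaf, then $z=\pm4(1\pm r)^2/r$ for some rational $r\in(0,1)$. Formula \eqref{fe} replaces $z$ by $16r^2$, which is a leaf, and by $16/r^2$, which exceeds $|z|$. All three parameters belong to one $\Q$-isogeny class, and a class contains only finitely many parameters. So the process terminates. We may therefore assume that our relation involves only leaves and $z=16$.

By Theorem \ref{crit}(ii) we may also assume that it involves a single isogeny class. A nonzero relation has at least two terms, because $m(k)>0$. This excludes $z=16$. The classification quoted above and Theorem \ref{cubic} exclude classes with an isogeny of odd prime degree. Hence Theorem \ref{leaves} applies to any two parameters in the relation. Their denominators are pairwise coprime, so by Theorems \ref{crit}(iii) and \ref{local}(i) they are all integers. By Theorem \ref{leaves}(ii), the relation is a multiple of one of the identities \eqref{spor}.

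For the last assertion, note that $k^2$ is a leaf for every positive integer $k\ne4,5$.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{main1} explains why \eqref{log} has so few known algebraic cases. A formal identity must persist at every conjugate of $r$, and Theorem \ref{arch} leaves room for only one conjugate. Theorem \ref{local} then requires $4r$ to divide $16$. Theorem \ref{main2} shows that allowing other isogenies, more terms, or nonlinear relations adds nothing to \eqref{three} for positive integers $k$.

One would like to have both theorems with $m$ in place of $\fm$. In particular, the number $s$ in \eqref{log} should be transcendental for every algebraic $r\in(0,1)$ other than $\frac12$ and $\frac14$. We have shown that any exception would be a counterexample to the Kontsevich--Zagier conjecture. Ruling out exceptions unconditionally is a problem in transcendence theory which our arguments do not reach: they do not even show that the real number $m(3)/m(1)$ is irrational.

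\end{document}
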